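\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Ot}{\widetilde O}
\newcommand{\gr}{\operatorname{greedy}}
\newcommand{\cl}{\operatorname{cl}}

\title{Sparsification by Measure and Conquer\\[3pt]
\large Subexponential Algorithms for Connected, Capacitated and Locating Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recent refutation of the Exponential Time Hypothesis gives subexponential
algorithms for problems that have an encoding of linear size. We use branching
guided by a measure to bring dense covering problems with global side
constraints within its reach. The outcome is one randomised algorithm for
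covering with connectivity, capacity and separation constraints. It takes
$2^{O(n(\log\log n)^2/\sqrt{\log n})}$ time and polynomial space.

This bound holds on all $n$-vertex graphs for \textsc{Connected Dominating
Set}, \textsc{Capacitated Dominating Set}, \textsc{Identifying Code} and
\textsc{Metric Dimension}. It also holds for every monadic NP problem whose
first-order prefix is $\exists^*\forall^*$ or $\exists^*\forall\exists^*$.
Each of the other prefixes can express constraint satisfaction with
logarithmic arity.
\end{abstract}

\section{Introduction}

\textsc{Dominating Set} has long been a test case for exact algorithms.
Fomin, Grandoni and Kratsch \cite{FGK} introduced \emph{measure and conquer}
on its \textsc{Set Cover} model: branch on a large set, and track progress
with a carefully chosen measure. Van Rooij and Bodlaender \cite{RB} let the
measure guide the design of the algorithm, and reached $O(1.5134^n)$ time in
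polynomial space. They asked how far their approach extends to other problems
and how much of it can be automated. Iwata \cite{Iwata} later reached
$O(1.4864^n)$.

Side constraints have been a persistent obstacle. It took separate ideas to
beat $2^n$ for \textsc{Connected Dominating Set} \cite{FGKc} and for
\textsc{Capacitated Dominating Set} \cite{CPW}. These algorithms were improved
to $O(1.8619^n)$ \cite{AML} and $O^*(1.8463^n)$ \cite{LTV}, respectively. For
\textsc{Metric Dimension}, where quadratically many pairs of vertices must be
told apart, we know of no earlier bound $O(c^n)$ with $c<2$.

The setting changed in October 2026, when two preprints \cite{OpenAI,Claude}
refuted the Exponential Time Hypothesis. Sparse 3-SAT can now be solved in
$2^{O(n/\sqrt{\log n})}$ time, and Gaspers \cite{Gaspers} extended this to sums
of products over commutative rings. The exponent depends on the total size of
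the constraints, so dense inputs need further work. This has been done for
formulas with $O(n)$ clauses of any length \cite[Lemma~5.1]{Phase}, which
covers plain \textsc{Dominating Set}, and for upper domination \cite{CJZ}.
Closest to the present paper, Koana, Kumabe and Nederlof \cite{KKN} used
containers to treat Hamiltonicity and \textsc{Set Cover} with small sets.

In this paper we give a single subexponential algorithm for covering under
three kinds of global constraints, which may be combined freely: connectivity,
capacities and separation. Its exponent is within a factor $O((\log\log n)^2)$
of the one above for sparse 3-SAT. To our knowledge, it is the first $2^{o(n)}$
algorithm for each of the four problems named in the abstract. Branching has a
new role here. We continue only while the measure falls very quickly in one
branch, so the search tree is subexponential. When no such branch exists, the
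measure certifies that the instance has a sparse description. An algebraic
step then solves the sparse instance.

For a large class of problems the design becomes automatic: a logical
definition of the right shape compiles to a subexponential algorithm
(Section~\ref{sec:design}). We claim no new bound for plain \textsc{Dominating
Set}. Nor do we settle unrestricted \textsc{Set Cover} measured by the number
of elements alone.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. An integer $d\ge2$ is fixed, and hidden constants may
depend on it. We assume that $n$ is large and put
$\ell=\lceil n/\log n\rceil$. We write $\Ot(n)$ for $n(\log n)^{O(1)}$, and
\emph{few} means $2^{O(n\log\log n/\log n)}$. We often use
$\binom{a}{\le b}\le(ea/b)^b$ for $1\le b\le a$.

A \emph{guard} is a set of at most $d$ literals. It \emph{holds} if all of them
are true. A clause is \emph{long} if it has more than $d$ literals, and
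\emph{short} otherwise. A \emph{covering system of dimension $n$} has at most
$n$ Boolean variables $x_i$ and the following four parts, any of which may be
trivial.
\begin{description}
\item[Formula.] A CNF formula with at most $n$ long clauses and any number of
short clauses.
\item[Connectivity.] A loopless multigraph $H$ on at most $n$ \emph{nodes},
with a guard on each edge.
\item[Capacities.] A bipartite graph between at most $n$ \emph{clients} and at
most $n$ \emph{servers}. Its edges are called \emph{offers}. Each server has a
guard and a nonnegative integer capacity.
\item[Separation.] A set $U$ of at most $n$ \emph{elements}, and a partition
$Q_i$ of $U$ for each variable $x_i$.
\end{description}
A \emph{solution} is a triple $(x,T,A)$ such that
\begin{itemize}
\item the assignment $x$ satisfies the formula;
\item $T$ is a spanning tree of $H$, and the guards of its edges hold;
\item $A$ contains one offer for each client, respects the capacities, and uses
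only servers whose guards hold;
\item any two elements lie in different blocks of some $Q_i$ with $x_i$ true.
\end{itemize}
Variables, edges and offers have weights in $\{0,\dots,n^d\}$. We minimise the
total weight of the true variables, $T$ and $A$. Once duplicates are removed, a
covering system has size polynomial in $n$.

We use three known results. In a \emph{Ring CSP}, the variables have finite
domains, and each constraint is a function of some of the variables with values
in a commutative ring. The \emph{partition function} is the sum, over all
assignments, of the product of the constraints. The \emph{width} of a
constraint is the sum of the logarithms of the domain sizes of its variables.

\begin{theorem}[{Gaspers \cite[Theorem 27]{Gaspers}, building on
\cite{OpenAI,Claude}}]\label{thm:ring}
If the constraint widths are at most $B$ and sum to $L$, the partition function
can be computed with $2^{O(L/\sqrt{\log(2+L/B)})}$ operations in polynomial
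space. A ring operation or an oracle evaluation of a constraint counts as one
operation.
\end{theorem}

\begin{theorem}[{Sparsification \cite{IPZ,CIP}; see also
\cite[Section 2.2]{Gaspers}}]\label{thm:ipz}
Given a $d$-CNF formula on $N$ variables and
$\varepsilon\in\{\frac12,\frac14,\dots\}$, one can list $d$-CNF formulas with
$N\varepsilon^{-O(1)}$ clauses each, whose disjunction is equivalent to the
input. This takes $2^{\varepsilon N}(N/\varepsilon)^{O(1)}$ time and
$(N/\varepsilon)^{O(1)}$ space.
\end{theorem}

\begin{theorem}[{Containers \cite[Lemma 3.1]{KKN}}]\label{thm:cont}
Let $\mathcal F\subseteq2^E$ be closed under taking subsets and have a
polynomial-time membership test. Suppose that fewer than $\Delta^\ell$ members
have size at most $\ell$. Then one can list fewer than $\Delta^\ell$ subsets of
$E$, each of size below $2\ell\Delta$, such that every member of $\mathcal F$
is contained in one of them. This takes $\Delta^{2\ell}$ times polynomial time,
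and polynomial space.
\end{theorem}

\section{A Subexponential Algorithm for Covering Systems}

Call a system \emph{sparse} if it has at most $2n$ variables, no separation
part, a formula of total length $\Ot(n)$, and $\Ot(n)$ edges and offers. It may
have more than $n$ long clauses, but it still has at most $n$ nodes, $n$
clients and $n$ servers. We first describe the algorithm. We then analyse its
reduction to sparse systems, and after that its base case.

\subsection{The Algorithm}

A \emph{measure} is a function $\mu$ from partial assignments to an interval
$[0,M]$ that does not increase when the assignment is extended. To
\emph{branch by $\mu$}, start with the empty assignment. As long as there is a
free literal whose being set to true lowers $\mu$ by more than $M/\ell$, branch
on the two values of that literal. At each leaf, add the decisions to the
formula as unit clauses.

The algorithm applies the following rules in order. Each rule is applied to all
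systems produced by the previous one, and systems with an empty clause are
discarded.
\begin{enumerate}
\item \emph{Separation rule.} Let $P$ be the common refinement of the $Q_i$
with $x_i$ set to true. Branch by the measure $\sum_{B\in P}|B|\log|B|$. At
each leaf, replace the separation part by the clauses of Lemma~\ref{lem:sep}.
\item \emph{Long clause rule.} Branch by the number of long clauses that are
not yet satisfied. At each leaf, delete the satisfied long clauses, and delete
the false literals from the other long clauses.
\item \emph{Short clause rule.} Apply Theorem~\ref{thm:ipz} to the short
clauses, with $\varepsilon=\Theta(1/\log n)$.
\item \emph{Edge rule.} Restrict $H$ to each of the edge sets of
Lemma~\ref{lem:edges} in turn.
\item \emph{Offer rule.} Restrict the offers to each of the sets of
Lemma~\ref{lem:offers} in turn.
\item \emph{Base case.} Solve the resulting sparse system by
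Lemma~\ref{lem:sparse}.
\end{enumerate}
It returns the least weight found, or $\infty$ if no solution is found.

\subsection{Analysis of the Rules}

\begin{lemma}\label{lem:branch}
On at most $2n$ variables, branching by a measure produces few leaves.
\end{lemma}
\begin{proof}
A path from the root to a leaf has at most $2n$ steps. Fewer than $\ell$ of
them set the chosen literal to true, since each such step lowers $\mu$ by more
than $M/\ell$. The positions of these steps determine the leaf. So there are at
most $\binom{2n}{\le\ell}$ leaves.
\end{proof}

The obvious measure for separation is the number of unseparated pairs. It can
be quadratic in $n$, which is too large to force sparsity. Rule~1 uses an
entropy instead, with $M=n\log n$. A closely related quantity guides the greedy
approximation for test sets of Berman, DasGupta and Kao \cite{BDK}.

\begin{lemma}\label{lem:sep}
At a leaf of Rule~1, the separation part can be replaced by at most $n$ new
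variables of weight zero, $O(n\log^4n)$ long clauses and some short clauses.
The solutions, restricted to the original variables, do not change.
\end{lemma}
\begin{proof}
For each free variable $x_i$ and each block $B\in P$, choose a largest one of
the parts into which $Q_i$ cuts $B$. Call the elements of $B$ outside this part
\emph{deviant for $i$}. The measure equals $\sum_{u\in U}\log|P(u)|$, where
$P(u)$ is the block of $u$. Setting $x_i$ to true shrinks the block of each
deviant element by a factor of at least two. Since we are at a leaf, at most
$M/\ell\le\log^2n$ elements are deviant for $i$.

Let $Z_u$ be the set of indices of free variables for which $u$ is deviant.
Call distinct elements $u,v$ of one block \emph{close} if
$Z_u\cap Z_v\ne\emptyset$. There are at most $n\log^4n$ close pairs. Introduce
a variable $y_u$ for each $u\in U$, and add these clauses:
\begin{enumerate}
\item[(a)] for each close pair, the disjunction of all free $x_i$ such that
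$Q_i$ separates the pair;
\item[(b)] for each $u$, the clause $y_u\vee\bigvee_{i\in Z_u}x_i$;
\item[(c)] for all distinct $u,v$ in one block, the clause
$\neg y_u\vee\neg y_v$.
\end{enumerate}
Let $x$ extend the assignment at the leaf. Elements of different blocks are
already separated. Elements of one block can only be separated by a variable
that is free at the leaf.

Suppose that $x$ separates all pairs. Then (a) holds. Make $y_u$ true exactly
when no $x_i$ with $i\in Z_u$ is true, so that (b) holds. If $u,v$ violated
(c), both would lie in the chosen largest part for every true free variable,
and they would not be separated. So (c) holds too.

Conversely, suppose that the clauses hold, and let $u,v$ be distinct elements
of one block. If they are close, they are separated by (a). Otherwise we may
assume by (c) that $y_u$ is false. By (b), some $x_i$ with $i\in Z_u$ is true.
Since $i\notin Z_v$, the partition $Q_i$ separates $u$ from $v$.
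\end{proof}

Rule~2 therefore starts with $M=\Ot(n)$. At each of its leaves, a free literal
occurs in at most $M/\ell=(\log n)^{O(1)}$ unsatisfied long clauses. What
remains of the long clauses thus has total length $\Ot(n)$. Rule~3 achieves the
same for the short clauses, and produces few systems.

The next two rules follow the strategy of \cite{KKN}: choose a canonical
witness, and show that canonical witnesses have few small subsets in total.

\begin{lemma}\label{lem:edges}
One can list few sets of $\Ot(n)$ edges with the following property. For every
$x$, some listed set contains a minimum-weight spanning forest of the subgraph
formed by the edges whose guards hold.
\end{lemma}
\begin{proof}
Order the edges by weight, breaking ties once and for all. For an edge set $E$,
let $\gr(E)$ consist of those $e\in E$ whose ends are not connected by earlier
edges of $E$. This is Kruskal's forest, and
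\begin{equation}\label{eq:greedy}
E'\subseteq E\quad\Longrightarrow\quad\gr(E)\cap E'\subseteq\gr(E').
\end{equation}
For an edge set $F$, let $\cl(F)$ be the set of edges whose guard is contained
in the union of the guards of $F$. The map $\cl$ is monotone and
$F\subseteq\cl(F)$. By \eqref{eq:greedy}, the family
\[
\mathcal F=\{F: F\subseteq\gr(\cl(F))\}
\]
is closed under subsets. Membership can be tested in polynomial time. Let $E_x$
be the set of edges whose guards hold under $x$, and let $F=\gr(E_x)$. Then
$F\subseteq\cl(F)\subseteq E_x$, so $F\in\mathcal F$ by \eqref{eq:greedy}.

The guards of a member of size at most $\ell$ contain at most $d\ell$ literals.
These literals determine $\gr(\cl(F))$, which has fewer than $n$ edges. Hence
there are at most $\binom{2n}{\le d\ell}\binom{n}{\le\ell}$ such members.
Theorem~\ref{thm:cont} applies with $\Delta=(\log n)^{O(1)}$.
\end{proof}

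\begin{lemma}\label{lem:offers}
One can list few sets of $\Ot(n)$ offers with the following property. For every
$x$ that admits a valid set $A$ of offers, some listed set contains a valid set
of minimum weight.
\end{lemma}
\begin{proof}
Number the offers $e_0,\dots,e_{m-1}$ and put $w'(e_j)=2^mw(e_j)+2^j$, where
$w$ is the given weight. Distinct sets have distinct $w'$-weights, and
minimising $w'$ also minimises $w$. Let $\mathcal F$ consist of the sets of
offers that have degree at most one at each client, and have the least
$w'$-weight among all sets with the same degrees at all clients and servers.
Membership is a minimum-cost flow computation.

Let $F\subseteq A\in\mathcal F$, and suppose that a lighter set $F'$ has the
same degrees as $F$. Then $F'$ shares no client with $A\setminus F$. So
$(A\setminus F)\cup F'$ has the degrees of $A$ and is lighter, a contradiction.
Thus $\mathcal F$ is closed under subsets.

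For fixed $x$, validity depends only on the degrees. So the valid set of least
$w'$-weight is in $\mathcal F$. A member of $\mathcal F$ is determined by its
degrees, and hence at most $\binom{2n+2\ell}{2\ell}$ members have size at most
$\ell$. Again Theorem~\ref{thm:cont} applies with $\Delta=(\log n)^{O(1)}$.
\end{proof}

Together, Rules 1--5 produce few sparse systems, and the least of their optima
is the optimum of the input. They take $2^{O(n\log\log n/\log n)}$ time. They
need only polynomial space, as the systems can be generated one at a time. The
comparisons in Rule~1 can be made exactly, by comparing integer powers of $n$
and of $\prod_{B\in P}|B|^{|B|}$.

\subsection{Solving Sparse Systems}

Theorem~\ref{thm:ring} saves only a factor $\sqrt{\log n}$ in the exponent, so
size $\Ot(n)$ is still too large for it. We will write the problem as a sum in
which each term touches only $O(n\log\log n)$ positions. Such a term can be
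described with $O(n(\log\log n)^2)$ bits, and this is small enough.

Consider a set of \emph{items} and a set of \emph{counters}. Each item $\iota$
has a value $a_\iota$ in a commutative ring $R$, and adds given positive
integers to some of the counters. Each such pair of an item and a counter is a
\emph{link}. Each counter $c$ has a function $\varphi_c:\mathbb N\to R$. For a
set $F$ of items, let $\operatorname{load}_F(c)$ be the total amount that $F$
adds to $c$. Define
\begin{equation}\label{eq:items}
Z=\sum_F\ \prod_{\iota\in F}a_\iota\ \prod_c
\varphi_c(\operatorname{load}_F(c)).
\end{equation}
The next lemma adapts the block encoding of \cite[Lemma 4.5]{KKN}.

\begin{lemma}\label{lem:items}
Suppose that there are $\Lambda=\Ot(n)$ links, that each item has between $1$
and $\log n$ links, and that the amounts added are $n^{O(1)}$. Suppose also
that every $F$ with a nonzero term has at most $r$ links, where
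$n\le r=O(n\log\log n)$. Then $Z$ can be computed with
$2^{O(n(\log\log n)^2/\sqrt{\log n})}$ operations in polynomial space.
\end{lemma}
\begin{proof}
Let $q=\lceil n^{1/4}\rceil$. Divide the items into at most $q$ \emph{groups},
each with at most $\Lambda/q+\log n$ links. Sort the links by counter, and cut
this list into at most $q$ \emph{segments} of length at most
$\lceil\Lambda/q\rceil$. A counter is \emph{split} if its links lie in more
than one segment. A segment meets at most two split counters. Let $E_{gs}$ be
the set of links that belong to both group $g$ and segment $s$.

Classify the sets $F$ by the number $r_{gs}$ of their links in each $E_{gs}$,
and by the load that each split counter receives within each segment. There are
$n^{O(q^2)}=2^{O(\sqrt n\log n)}$ classes. We need only those with
$\sum r_{gs}\le r$.

For each class, build a Ring CSP with one variable for each pair $(g,s)$. It
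ranges over the $r_{gs}$-element subsets of $E_{gs}$. There are two kinds of
constraints.
\begin{itemize}
\item The constraint of group $g$ is zero unless each of its items has all or
none of its links selected. Otherwise it is the product of the values of the
selected items.
\item The constraint of segment $s$ is zero unless its split counters receive
the prescribed loads. Otherwise it is the product of the factors $\varphi_c$ of
its unsplit counters.
\end{itemize}
The factors of the split counters and of the counters without links depend only
on the class. Their product with the partition function is the contribution of
the class to $Z$.

Every constraint has width at most $B=n^{0.8}$. Every variable occurs in two
constraints, so the total width is
\[
L=2\sum_{g,s}\log\binom{|E_{gs}|}{r_{gs}}
\le2\log\binom{\Lambda+r}{r}=O(r\log\log n).
\]
If $L\le n^{0.9}$, Theorem~\ref{thm:ring} needs $2^{O(n^{0.9})}$ operations.
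Otherwise $\log(L/B)\ge0.1\log n$, and it needs $2^{O(L/\sqrt{\log n})}$
operations.
\end{proof}

\begin{lemma}\label{lem:sparse}
The optimum of a sparse system can be computed in
$2^{O(n(\log\log n)^2/\sqrt{\log n})}$ time and polynomial space, with error
probability $2^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
Let $m=\Ot(n)$ be the number of clauses. We regard literals as functions with
values in $\mathrm{GF}(2)$.

\emph{Step 1: lowering the degree of a clause.} We use Razborov's approximation
\cite{Razborov}. Put $b=\lceil\log(2+m/\ell)\rceil=O(\log\log n)$. For each
clause $C$, choose independent uniformly random subsets $C_1,\dots,C_b$ of its
literals, and let
\[
f_C(x)=\prod_{h=1}^b\Bigl(1+\sum_{\lambda\in C_h}\lambda(x)\Bigr).
\]
Call $x$ \emph{accepted} if $f_C(x)=0$ for all $C$. If $x$ falsifies $C$, then
$f_C(x)=1$. So an accepted assignment always satisfies the formula. If $x$
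satisfies $C$, then $f_C(x)=1$ with probability $2^{-b}$. So a fixed satisfying
assignment is accepted with probability
\[
(1-2^{-b})^m\ge4^{-m2^{-b}}\ge4^{-\ell}.
\]
We make $n4^\ell$ independent trials. If the system has a solution, then except
with probability $e^{-n}$ some trial accepts the assignment of an optimal one.

It now suffices to compute, for fixed functions $f_C$ and with error at most
$1/4$, the least weight of a solution with an accepted assignment. The median
of $9n$ runs then has error at most $e^{-n}$, and we return the minimum over
the trials. Steps 2--4 describe one run.

\emph{Step 2: lowering the number of factors.} Let $p$ be a power of two with
$2\log n/n\le p<4\log n/n$. Create \emph{buckets} $D_1,\dots,D_{8n}$, and put
each clause into each bucket independently with probability $p$. Let
\[
g(x)=\prod_{j=1}^{8n}\Bigl(1+\sum_{C\in D_j}f_C(x)\Bigr).
\]
If $x$ is accepted, then $g(x)=1$. Otherwise the set $\{C:f_C(x)=1\}$ has some
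size $k\ge1$, and $g(x)=1$ only if this set meets every bucket in an even
number of clauses. For a fixed set of size $k$, this has probability
\[
\Bigl(\frac{1+(1-2p)^k}{2}\Bigr)^{8n}
\le\Bigl(1-\frac{\min(pk,1)}4\Bigr)^{8n}\le e^{-2n\min(pk,1)}.
\]
For $k\ge1/p$ we take a union bound over the at most $4^n$ assignments. For
$k<1/p$ we take it over the at most $m^k\le n^{2k}$ sets of $k$ clauses. The
total is at most
\[
4^ne^{-2n}+\sum_{k\ge1}n^{2k}n^{-4k}=o(1).
\]
So with probability $1-o(1)$, the function $g$ is the indicator of the accepted
assignments. We abort the run if the total length of the clauses in all buckets
exceeds $16$ times its expectation. This has probability at most $1/16$.
Otherwise that length is $\Ot(n)$.

\emph{Step 3: a generating polynomial.} Take a field $\mathbb F$ of
characteristic two with between $64n$ and $128n$ elements. For each variable,
edge or offer $o$, let $a_o=\xi_oz^{w(o)}$, where $w(o)$ is its weight and
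$\xi_o\in\mathbb F$ is uniformly random. We compute with polynomials in $z$
modulo $z^{4n^{d+1}+1}$. Put
\[
G=\sum_x\ g(x)\prod_{i:\,x_i=1}a_{x_i}\ \Bigl(\sum_T\prod_{e\in T}a_e\Bigr)
\Bigl(\sum_A\prod_{e\in A}a_e\Bigr),
\]
where $T$ and $A$ range over the trees and offer sets that are valid for $x$.
Distinct triples $(x,T,A)$ give distinct monomials in the $\xi_o$, of degree at
most $4n$. If Step~2 succeeds, then by the Schwartz--Zippel lemma the lowest
exponent of $z$ in $G$ is the required weight, except with probability $1/16$.
We read $G=0$ as weight $\infty$. The total error of the run is at most
$1/8+o(1)$.

To expand the sum over trees we use the matrix-tree theorem in characteristic
two (compare \cite{BCKN}), in the following form. Fix a root of $H$. Let every
other node pick an incident edge, with no edge picked twice. In the resulting
edge set, each component has as many edges as it has non-root nodes. So the
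component of the root is a tree, and every other component has exactly one
cycle. If there are $k$ other components, the edge set arises in exactly $2^k$
ways, one for each orientation of the cycles. Thus only spanning trees survive,
each with coefficient one.

\emph{Step 4: evaluation.} We write $G$ in the form \eqref{eq:items}. Some items
\emph{request} literals, as explained below. There are four kinds of items.
\begin{enumerate}
\item[(i)] For each non-root node $v$ and each incident edge $e$, an item of
value $a_e$. It adds $1$ to counters $v$ and $e$, and requests the guard of
$e$.
\item[(ii)] For each offer $e$, an item of value $a_e$. It adds $1$ to the
counters of its client and its server, and requests the guard of the server.
\item[(iii)] For each $j$ and $C\in D_j$, an item of value $1$. It adds $1$ to
counter $D_j$ and to each of the counters $(j,C,h)$ with $1\le h\le b$.
\item[(iv)] For each counter $(j,C,h)$ and each $\lambda\in C_h$, an item of
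value $1$. It adds $2$ to that counter and requests $\lambda$.
\end{enumerate}
For these counters, $\varphi_c$ is the indicator of the permitted loads. A
non-root node or a client must have load $1$. An edge or a bucket may have load
at most $1$, and a server may have load at most its capacity. A counter
$(j,C,h)$ may have load $0$, $1$ or $3$.

With these conditions, the items (i) describe the picks of Step~3, and the
items (ii) describe $A$. The items (iii) and (iv) describe one term of the full
expansion of $g$. Indeed, each bucket supplies either the constant $1$ or one
function $f_C$, and each factor of that $f_C$ supplies either $1$ or one
literal.

A permitted set of items contributes to the summand of $x$ exactly when all its
requested literals are true. So the sum over $x$ factorises over the variables.
To express it, let $K$ be one more than the number of items, and give each
variable $x_i$ a counter. A request for $x_i$ adds $1$ to it, and a request for
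$\neg x_i$ adds $K$. For $0\le\alpha<K$, define
\[
\varphi_{x_i}(\alpha+K\beta)=[\alpha=0]+a_{x_i}[\beta=0].
\]
The two summands stand for $x_i=0$ and $x_i=1$. Hence $Z=G$.

There are $\Ot(n)$ links, and an item has at most $\max(d+2,b+1)$ of them. A
permitted set has at most $2n(d+2)+8n(1+3b)=O(n\log\log n)$ links. So
Lemma~\ref{lem:items} computes $G$. Each ring operation takes polynomial time
and space.
\end{proof}

\subsection{Results}

The algorithm makes few calls to Lemma~\ref{lem:sparse}, so all of them are
correct except with probability $2^{-\Omega(n)}$. We can find an optimal $x$ by
adding unit clauses one variable at a time. Given $x$, the best $T$ and $A$ are
found in polynomial time. This proves our main result.

\begin{theorem}\label{thm:main}
For every fixed $d$, one can find a minimum-weight solution of a covering
system of dimension $n$, or report that there is none, in
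\[
2^{O\left(n(\log\log n)^2/\sqrt{\log n}\right)}
\]
time and polynomial space, with error probability $2^{-\Omega(n)}$.
\end{theorem}

\begin{corollary}\label{cor:problems}
The bounds of Theorem~\ref{thm:main} hold on all $n$-vertex graphs for
\textsc{Connected Dominating Set}, \textsc{Maximum Leaf Spanning Tree},
\textsc{Capacitated Dominating Set}, \textsc{Metric Dimension},
\textsc{Identifying Code} and \textsc{Locating-Dominating Set}. They also hold
for \textsc{Test Cover} with $n$ tests and $n$ elements.
\end{corollary}
\begin{proof}
Let the graph be $(V,E)$. Take a variable $x_v$ of weight one for each vertex.
Where domination is required, add the $n$ clauses $\bigvee_{u\in N[v]}x_u$.

A connected dominating set must induce a connected subgraph. Try each vertex
$s$ as a member, and add the clause $x_s$. Let $H$ have node set $V$. Give it
each edge $uv\in E$ with guard $\{x_u,x_v\}$, and an edge $sv$ with guard
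$\{\neg x_v\}$ for each $v\ne s$. Unchosen vertices become leaves at $s$, so a
valid tree exists exactly when the chosen vertices are connected. For a
connected graph with $n\ge3$, the maximum number of leaves of a spanning tree
is $n$ minus the optimum.

In \textsc{Capacitated Dominating Set}, each unchosen vertex is assigned to a
chosen neighbour $v$, which accepts at most $c(v)$ of them. The clients are the
vertices. Give each $v$ two servers with guard $\{x_v\}$. One has capacity
$c(v)$ and is adjacent to $N(v)$. The other has capacity one and is adjacent to
$v$ alone.

The other graph problems ask that vertices be told apart, so we take $U=V$. For
\textsc{Metric Dimension} they must differ in their distance to some chosen
vertex, and $Q_v$ groups the vertices by distance from $v$. An identifying code
is a dominating set that meets all closed neighbourhoods in distinct sets, so
$Q_v=\{N[v],V\setminus N[v]\}$. A locating-dominating set needs this only for
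unchosen vertices, so $Q_v=\{\{v\},N(v),V\setminus N[v]\}$. Finally,
\textsc{Test Cover} is the separation part alone, with partitions into at most
two blocks.
\end{proof}

\section{Design from a Logical Definition}\label{sec:design}

The connectivity part has a second use. Suppose that we want at least one guard
in a list to hold. We add a new node to $H$ and join it to the root by one
parallel edge for each guard. In this way a system of dimension $O(n)$ can
impose $O(n)$ \emph{choices}, each a disjunction of any number of guards. This
lets us derive algorithms directly from problem definitions.

\subsection{Compiling a Definition}

Fix a finite relational vocabulary with equality, and set variables
$X_1,\dots,X_k$. Problems that ask for sets satisfying a fixed first-order
sentence form the class \emph{monadic NP}. For purely universal sentences, the
reduction to sparse satisfiability is due to Impagliazzo, Paturi and Zane
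\cite{IPZ}. Choices allow us to add a quantifier alternation.

\begin{corollary}\label{cor:logic}
Let $\psi(X_1,\dots,X_k)$ be a fixed conjunction of prenex first-order
sentences, each with a prefix in $\exists^*\forall^*$ or
$\exists^*\forall\exists^*$. On any structure with $n$ elements, one can find
sets that satisfy $\psi$ and minimise or maximise $|X_1|$, or report that none
exist, within the bounds of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Use $kn$ Boolean variables for the sets, and try all $n^{O(1)}$ values of the
leading existential variables. Once all first-order variables are fixed, a
quantifier-free formula is a function of a bounded number of the Boolean
variables. For suitable $d$, a sentence with prefix $\forall^*$ therefore
becomes a set of short clauses. A sentence with prefix $\forall\exists^*$
becomes one choice for each value of its universal variable. Give weight one to
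the variables of $X_1$. To maximise, replace $X_1$ by its complement.
\end{proof}

As an example, take generalised domination. A \emph{$(\sigma,\rho)$-set} is a
set $X$ such that $|N(v)\cap X|$ lies in $\sigma$ for $v\in X$, and in $\rho$
for $v\notin X$. Suppose that $\sigma$ and $\rho$ are finite or cofinite, so
that membership in each is constant from some number $c$ on. For
$1\le j\le c$, let $Y_j$ be the set of vertices with at least $j$ neighbours in
$X$. One direction of this definition is universal, and the other has prefix
$\forall\exists^j$. The condition at $v$ is then quantifier-free in
$X,Y_1,\dots,Y_c$. So all these problems fall under Corollary~\ref{cor:logic}.

The same holds for \textsc{Geodetic Set}, which asks that every vertex lie on a
shortest path between two chosen vertices. After the ternary betweenness
relation is computed, its prefix is $\forall\exists\exists$.

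\subsection{Where the Method Stops}

The prefixes in Corollary~\ref{cor:logic} are those of the
Bernays--Sch\"onfinkel and Ackermann classes of the classical decision problem
\cite{BGG}. An extension to any other prefix would have to solve the following
problem.

\begin{problem}\label{prob:csp}
Given $n$ Boolean variables and $n$ constraints, each a truth table on at most
$\log n$ variables, decide whether some assignment satisfies all constraints.
\end{problem}

\begin{proposition}
For every prefix outside $\exists^*\forall^*$ and $\exists^*\forall\exists^*$
there is a sentence $\psi(X)$ with that prefix such that
Problem~\ref{prob:csp} reduces in polynomial time to deciding
$\exists X\,\psi(X)$ on a structure with $n$ elements.
\end{proposition}
\begin{proof}
Such a prefix has at least two universal quantifiers, and an existential one
somewhere after the first. So it contains $\forall\forall\exists$ or
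$\forall\exists\forall$ as a subsequence. Its other quantifiers can be left
vacuous.

Use $\{1,\dots,n\}$ to index the variables, the constraints, and the at most
$n$ rows of each truth table, repeating rows if necessary. Let $S(c,a)$ say
that row $a$ satisfies constraint $c$. Let $R_t(c,a,v)$ say that this row gives
variable $v$ the value $t$. The formula
\[
\theta=(R_1(c,a,v)\wedge\neg X(v))\vee(R_0(c,a,v)\wedge X(v))
\]
says that $X$ disagrees with the row at $v$. Each of the sentences
\[
\forall c\,\forall a\,\exists v\,(S(c,a)\vee\theta)
\qquad\text{and}\qquad
\forall c\,\exists a\,\forall v\,(S(c,a)\wedge\neg\theta)
\]
says that $X$ satisfies all constraints.
\end{proof}

Problem~\ref{prob:csp} can have total width about $n\log n$, where
Theorem~\ref{thm:ring} gives nothing. We know of no $2^{o(n)}$ algorithm for
it. The proposition identifies this obstacle, but it is not a lower bound.

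\section{Conclusion and Further Research}

Covering remains subexponential on dense inputs when connectivity, capacity and
separation constraints are added. The measures were chosen so that the absence
of a good branch leaves a sparse instance. It would be interesting to find such
measures for other global constraints, for example the propagation rule of
\textsc{Power Dominating Set}.

Rules 1--5 are deterministic, and only the base case uses randomness. Can it be
derandomised, and can its factor $(\log\log n)^2$ be removed? The larger
question is the one that our method leaves untouched: whether \textsc{Set
Cover} with $n$ elements and any number of sets of any size can be solved in
$2^{o(n)}$ times polynomial time.

\begin{thebibliography}{99}\small
\bibitem{AML} F.~N. Abu-Khzam, A.~E. Mouawad, M.~Liedloff. An exact algorithm
for connected red-blue dominating set. \emph{J. Discrete Algorithms} 9, 2011.
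\bibitem{BDK} P.~Berman, B.~DasGupta, M.-Y. Kao. Tight approximability results
for test set problems in bioinformatics. \emph{J. Comput. Syst. Sci.} 71, 2005.
\bibitem{BCKN} H.~L. Bodlaender, M.~Cygan, S.~Kratsch, J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems
parameterized by treewidth. \emph{Inf. Comput.} 243, 2015.
\bibitem{BGG} E.~B\"orger, E.~Gr\"adel, Y.~Gurevich. \emph{The Classical
Decision Problem}. Springer, 1997.
\bibitem{CIP} C.~Calabro, R.~Impagliazzo, R.~Paturi. A duality between clause
width and clause density for SAT. \emph{CCC} 2006.
\bibitem{CJZ} S.~Chen, T.~Jiang, Y.~Zhu. Subexponential-time exact-one hitting
set. arXiv:2611.00994, 2026.
\bibitem{Claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, October 2026.
\bibitem{CPW} M.~Cygan, M.~Pilipczuk, J.~O. Wojtaszczyk. Capacitated domination
faster than $O(2^n)$. \emph{SWAT} 2010.
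\bibitem{FGK} F.~V. Fomin, F.~Grandoni, D.~Kratsch. Measure and conquer:
domination -- a case study. \emph{ICALP} 2005.
\bibitem{FGKc} F.~V. Fomin, F.~Grandoni, D.~Kratsch. Solving connected
dominating set faster than $2^n$. \emph{Algorithmica} 52, 2008.
\bibitem{Gaspers} S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its
algorithmic consequences. arXiv:2612.34699, 2026.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, F.~Zane. Which problems have strongly
exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{Iwata} Y.~Iwata. A faster algorithm for dominating set analyzed by the
potential method. \emph{IPEC} 2011.
\bibitem{KKN} T.~Koana, S.~Kumabe, J.~Nederlof. Subexponential-time algorithms
for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
\bibitem{LTV} M.~Liedloff, I.~Todinca, Y.~Villanger. Solving capacitated
dominating set by using covering by subsets and maximum matching.
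\emph{Discrete Appl. Math.} 168, 2014.
\bibitem{OpenAI} OpenAI. The Exponential Time Hypothesis is false. Preprint,
October 2026.
\bibitem{Phase} \emph{A phase transition from subexponential to near-exhaustive
time in SAT}. arXiv:2612.38461, 2026.
\bibitem{Razborov} A.~A. Razborov. Lower bounds on the size of bounded depth
circuits over a complete basis with logical addition. \emph{Math. Notes} 41,
1987.
\bibitem{RB} J.~M.~M. van Rooij, H.~L. Bodlaender. Design by measure and
conquer, a faster exact algorithm for dominating set. \emph{STACS} 2008,
657--668.
\end{thebibliography}

\end{document}
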